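\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\rmd}{{\rm d}}
\newcommand{\rmi}{{\rm i}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\cG}{{\cal G}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bq}{{\bf q}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bx}{{\bf x}}
\newcommand{\bQ}{{\bf Q}}
\newcommand{\intp}{\int\!\frac{\rmd^2\bp}{(2\pi)^2}\,}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}

\begin{center}
{\Large\bf Non-uniform condensates in the 2+1 dimensional Gross-Neveu model with real and imaginary chemical potential}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 0.8truecm

\noindent{\bf Abstract:}

We study the large-$N$ thermodynamics of the renormalized 2+1 dimensional Gross-Neveu model without assuming a uniform condensate. For real chemical potential the accepted uniform phase diagram is shown to fail. At zero temperature and every non-zero density in the broken phase, a triangular modulation lowers the energy at third order in its amplitude, and non-uniform states remain favored at low non-zero temperature. The model also binds $2N$ fermions into bags lying below threshold. One-dimensional modulations are never favored. The non-uniform region of the phase diagram is bounded, and it is empty at and below the critical coupling. For imaginary chemical potential the uniform saddle point is the absolute minimum among all space- and time-dependent fields.

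\section{Introduction}

Whether cold, dense matter breaks chiral symmetry through a uniform or a modulated condensate is a long-standing question, and the Gross-Neveu model \cite{GN} is one of the few theories where it can be posed exactly. In 1+1 dimensions the large-$N$ answer is a crystal \cite{TU}. In 2+1 dimensions the phase diagram was obtained from constant condensates \cite{uniform}. Christiansen, Petkou, Silva Neto and Vlachos \cite{CPSV} extended that analysis to the canonical formalism and to imaginary chemical potential. They gave the free-energy density in closed form and found an infinite sequence of temperature windows of broken chiral symmetry. The windows have since been studied in connection with bosonization and in higher dimensions \cite{FPV}. These results all start from a translation invariant saddle point.

For real chemical potential this assumption has been tested many times. The two-point function of the renormalized theory shows no instability \cite{BKWW,PW,Pannullo}, and the modulated states found on the lattice disappear in the continuum limit \cite{Narayanan,BKWW,PWW}. The prevailing view is that there is no crystal in 2+1 dimensions, see e.g.\ \cite{Pannullo,Hands}. Two openings were left. Urlichs \cite{Urlichs} found stripes that are degenerate with the uniform state at zero temperature, and suggested that other geometries might do better. The authors of \cite{BKWW} noted that their analysis does not exclude phases reached by a first-order transition, and that the full minimization is an unsolved problem.

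In this work we remove the assumption. Let $m$ be the fermion mass in the vacuum. We show that at $T=0$ the uniform saddle point is not even a local minimum, for any density between zero and chiral restoration. Consequently there is a neighborhood of $T=0$, $\mu=m$, including non-zero temperatures, where no uniform condensate minimizes the free-energy. We also construct a bag with energy per fermion below $0.999\,m$. The effect has escaped notice because it is invisible at second order and, as we prove, absent for every one-dimensional modulation. In the opposite direction, we show that the uniform solution is the absolute minimum outside a bounded region of the $T$-$\mu$ plane, in the whole plane for the critical theory, and for all imaginary chemical potentials. Everything refers to leading order in $1/N$.

The paper is organized as follows. In Sec.2 we recall the uniform solution. In Sec.3 we set up the renormalized free-energy of an arbitrary condensate. Sec.4 deals with real chemical potential and contains the main results. Sec.5 deals with imaginary chemical potential. In Sec.6 we summarize and state what remains open.

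\section{The 2+1 dimensional Gross-Neveu model at finite temperature}

We take $N$ four-component fermions with the Euclidean Lagrangian density
\beq
{\cal L}=-\bar\psi^i\partial\!\!\!/\,\psi^i-\frac{G}{2N}(\bar\psi^i\psi^i)^2 ,
\eeq
at temperature $T=1/\beta$ and chemical potential $\mu$. After introducing the auxiliary field $\lambda$ and integrating out the fermions, the effective action per flavor is
\beq
I_{eff}=\frac1{2G}\int\rmd^3x\,\lambda^2-\ln\det(\partial\!\!\!/+\gamma_0\mu+\lambda).\label{Ieff}
\eeq
With a spatial momentum cutoff $\Lambda$ we set $1/G=(\Lambda-m)/\pi$. For $m>0$ chiral symmetry is broken in the vacuum and $m$ is the fermion mass. The critical theory has $m=0$, and $m<0$ is the weakly coupled phase. All free-energies below are per flavor.

The frequency sums produce the function
\beq
F(s)=-T\ln\left(2\cosh\beta\sqrt s+2\cosh\beta\mu\right)=-T\sum_l\ln\left[s+(\omega_l-\rmi\mu)^2\right]+{\rm const},\label{F}
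\eeq
where $\omega_l=(2l+1)\pi T$. For real $\mu$, which we take non-negative, $F(s)=-\max(\sqrt s,\mu)$ at $T=0$. A constant field $\lambda=M\geq0$ has the free-energy density \cite{uniform,CPSV}
\beq
U(M)=\frac{M^3}{3\pi}-\frac{mM^2}{2\pi}+\frac{T^3}{\pi}\sum_\pm\left[Li_3\left(-e^{-\beta(M\pm\mu)}\right)+\beta M\,Li_2\left(-e^{-\beta(M\pm\mu)}\right)\right].\label{U}
\eeq
Its derivative $U'\equiv\rmd U/\rmd M^2=-[F(M^2)+m]/2\pi$ is non-decreasing. The minimum $M_*$ therefore solves the gap equation
\beq
2\cosh\beta M_*+2\cosh\beta\mu=e^{\beta m}\label{gap}
\eeq
when this has a positive root, and $M_*=0$ otherwise. For real $\mu$ the uniform transition line is $\mu_T=m$, where
\beq
\mu_T\equiv T\ln(2+2\cosh\beta\mu).\label{muT}
\eeq
At $T=0$ and $m>0$ one has $M_*=m$ for $\mu<m$ and $M_*=0$ for $\mu>m$. At $\mu=m$ the potential is flat, with $U=-m^3/6\pi$ for $0\le M\le m$.

\section{Thermodynamics with a non-uniform condensate}

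\subsection{General Setting}

Let $\lambda(\bx)$ be a smooth static field, periodic with respect to some lattice. The cell may have any shape and be arbitrarily large. A bar denotes the cell average. By $\Tr$ we mean the trace per unit area, i.e.\ the trace at fixed Bloch momentum $\bk$ integrated with $\rmd^2\bk/(2\pi)^2$. The four-component Hamiltonian is unitarily equivalent to $h\oplus(-h)$, where
\beq
h=\sigma_1p_1+\sigma_2p_2+\sigma_3\lambda ,\qquad h^2=p^2+M^2+W,\qquad W=\lambda^2-M^2+\sigma_1\partial_2\lambda-\sigma_2\partial_1\lambda .\label{h}
\eeq
Here $M$ is an arbitrary reference mass. With $P_\Lambda$ the projector on $p<\Lambda$, the renormalized free-energy density is
\beq
f[\lambda]=\lim_{\Lambda\to\infty}\left\{\frac{\Lambda-m}{2\pi}\,\overline{\lambda^2}+\frac{\Lambda^3}{3\pi}+\Tr\left[P_\Lambda F(h^2)\right]\right\}.\label{f}
\eeq
For a constant field this is (\ref{U}). The large-$N$ problem is to minimize it.

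Denote by $|x\rangle$ and $|y\rangle$ the eigenstates of $h^2$ and $p^2+M^2$, with eigenvalues $x$ and $y$. Separating the term linear in $W$ gives
\begin{align}
f[\lambda]&=U(M)+U'\,\big(\overline{\lambda^2}-M^2\big)+R_M[\lambda],\label{split}\\
R_M[\lambda]&=\int\!\frac{\rmd^2\bk}{(2\pi)^2}\sum_{x,y}|\langle x|y\rangle|^2\left[F(x)-F(y)-F'(y)(x-y)\right].\label{R}
\end{align}
For large $y$ the bracket is $O\big((x-y)^2y^{-3/2}\big)$, and $\sum_x|\langle x|y\rangle|^2(x-y)^2\le\|W\|^2$. Hence $R_M$ converges absolutely and the limit (\ref{f}) exists. For the same reason $R_M$ is recovered if one multiplies $F'$ by a smooth cutoff function and then removes the cutoff. Inserting (\ref{F}) we have equivalently
\beq
R_M[\lambda]=T\sum_l\Tr\left[\cG W-\ln(1+\cG W)\right],\qquad \cG^{-1}=p^2+M^2+(\omega_l-\rmi\mu)^2 ,\label{Rlog}
\eeq
with $T\sum_l\to\int\rmd\omega/2\pi$ at $T=0$. This is the usual one-loop action with its only divergent graph, the tadpole, removed. It is also the limit of the Pauli-Villars regularized action, and its quadratic part gives the two-point function of \cite{BKWW}. None of the effects below is therefore due to a regulator.

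For real $\mu$, the $T$- and $\mu$-dependent part of $f$ is the convergent trace $\Tr[F(h^2)+|h|]$. It follows that $f[\lambda]$ is continuous in $T\ge0$ and $\mu$, non-increasing in $T$, and concave in $\mu$.

\subsection{Relation to the canonical formalism}

At fixed fermion density $n$ per flavor, the saddle point of the Lagrange multiplier used in \cite{CPSV} gives the free-energy density
\beq
\phi[\lambda]=\max_\mu\,\left(f[\lambda]+\mu n\right).\label{phi}
\eeq
Take $T=0$ and $m>0$. Since $U=(\mu-m)M^2/2\pi-\mu^3/6\pi$ for $M\le\mu$, the best uniform state in the range $0<n<m^2/2\pi$ has
\beq
\mu=m,\qquad M^2=m^2-2\pi n,\qquad \phi=-\frac{m^3}{6\pi}+mn .\label{can}
\eeq
The flat potential at $\mu=m$ thus describes all uniform matter with broken chiral symmetry, and such matter costs exactly $m$ per fermion.

\section{Real chemical potential}

\subsection{Absence of stripes}

We first show that, for all $T$, $\mu$ and $m$, a field depending on one coordinate satisfies
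\beq
f[\lambda]\ \ge\ U(M),\qquad M^2=\overline{\lambda^2}.\label{stripes}
\eeq
For $\lambda=\lambda(x_1)$ of period $\ell$, the operator $h^2$ splits into two scalar operators $p^2+V(x_1)$ with $V=\lambda^2\mp\lambda'$. In both cases $\overline V=M^2$. Let $k(z)$ be the quasi-momentum of $p_1^2+V$ at energy $z$. We use its standard properties \cite{MO}. It is analytic in the upper half-plane and continuous up to the real axis. There ${\rm Im}\,k\ge0$, and ${\rm Re}\,k/\pi$ is the number of states per unit length below $z$. On the semicircles $|z|^{1/2}=(j+\frac12)\pi/\ell$, $j\to\infty$, it differs from $k_0(z)=\sqrt{z-M^2}$ by $o(|z|^{-1/2})$.

Integrating over $p_2$, the number of states of $p^2+V$ per unit area below $s$ is
\beq
\frac1{2\pi^2}\int_{-\infty}^s\frac{{\rm Re}\,k(z)}{\sqrt{s-z}}\,\rmd z .
\eeq
Now integrate $(k-k_0)/\sqrt{s-z}$ along the real axis and close the contour with the semicircles, whose contribution tends to zero. For $s\ge M^2$ the real part of the result is
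\beq
\int_{-\infty}^s\frac{{\rm Re}\,(k-k_0)}{\sqrt{s-z}}\,\rmd z=\int_s^\infty\frac{{\rm Im}\,k}{\sqrt{z-s}}\,\rmd z\ \ge0 .
\eeq
So the counting functions ${\cal N}$ of $h^2$ and ${\cal N}_0$ of $p^2+M^2$ obey ${\cal N}(s)\ge{\cal N}_0(s)$. For $s<M^2$ this is trivial. Since $\overline{\tr\,W}=0$, a smoothly cut off $F$ gives $R_M=-\int\rmd s\,F'({\cal N}-{\cal N}_0)$, which is non-negative because $F'\le0$. Removing the cutoff proves (\ref{stripes}).

Stripes can thus at best tie with the uniform state, as those of \cite{Urlichs} do. This accounts for the outcome of the searches restricted to one-dimensional modulations.

\subsection{The triangular instability}

Let $T=0$ and $0<M<\mu$, and write $k_F^2=\mu^2-M^2$. Choose three vectors $\bq_j$ of equal length $q$, with $\bq_1+\bq_2+\bq_3=0$ and
\beq
\sqrt3\,k_F<q<2k_F .\label{window}
\eeq
Consider the field
\beq
\lambda_\epsilon(\bx)=\sqrt{M^2-6\epsilon^2}+2\epsilon\sum_{j=1}^3\cos(\bq_j\cdot\bx).\label{tri}
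\eeq
We shall prove that
\beq
\boxed{\,f[\lambda_\epsilon]=U(M)+\frac{2M(8M^2+3q^2)}{q^2\sqrt{3M^2+q^2}}\;\epsilon^3+O(\epsilon^4)\,}\label{main}
\eeq
uniformly for $\mu$ in a small interval. By construction $\overline{\lambda_\epsilon^2}=M^2$, so that $f-U(M)=R_M$. Expanding (\ref{Rlog}),
\beq
R_M=\sum_{r\ge2}\frac{(-1)^r}{r}\int\frac{\rmd\omega}{2\pi}\,\Tr(\cG W)^r .\label{series}
\eeq

The Fermi surface makes $\cG$ unbounded as $\omega\to0$, so the convergence of (\ref{series}) needs an argument. We deform the Brillouin zone into complex momenta, a method taken from \cite{Gerard}. The plane waves with Bloch momentum $\bk$ have momenta $\bp=\bk+\bQ$, with $\bQ$ in the lattice generated by the $\bq_j$. At most two of them lie on the Fermi circle, because among any three points of that circle two are at distance at most $\sqrt3k_F<q$. If there are two, they are not antipodal, because $2k_F$ lies strictly between the lattice distances $q$ and $\sqrt3q$. The sum of the momenta on the circle therefore has a positive scalar product with each of them. A partition of unity then gives a smooth periodic vector field $\boldsymbol\xi(\bk)$ and a number $d>0$ such that $\boldsymbol\xi\cdot\bp>0$ whenever $|p^2-k_F^2|\le d$.

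It suffices to treat $\omega>0$, as negative frequencies give the complex conjugate. The displacement $\bk\to\bk-\rmi\eta\boldsymbol\xi$ leaves $W$ unchanged and gives
\beq
\cG^{-1}=p^2-k_F^2+\omega^2-\eta^2\xi^2-2\rmi\,(\mu\omega+\eta\,\boldsymbol\xi\cdot\bp).
\eeq
Suppose this vanished for some $\omega\ge0$ and small $\eta>0$. The real part would force $p$ to be bounded, and the imaginary part would give $\omega=O(\eta)$. Then $|p^2-k_F^2|=O(\eta^2)\le d$, so that $\boldsymbol\xi\cdot\bp>0$ and the imaginary part could not vanish. Hence no singularity is crossed, and at one fixed small $\eta$ we have $|\cG|\le{\rm const}/(1+p^2+\omega^2)$ for all $\omega\geq0$. By Cauchy's theorem $\Tr(\cG W)^r$ is unchanged by the displacement. Estimating two propagators in Hilbert-Schmidt norm and the others in operator norm,
\beq
|\Tr(\cG W)^r|\le\frac{(C\|W\|)^r}{1+\omega^2},\qquad r\ge2,\label{bound}
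\eeq
with $C$ independent of $r$ and $\omega$, and locally uniform in $\mu$. For fixed $\omega>0$ the function $\Tr[t\cG W-\ln(1+t\cG W)]$ is analytic at all real $t$, because $p^2+M^2+tW$ is Hermitian and $(\omega-\rmi\mu)^2$ is not real. It therefore equals its Taylor series up to $t=1$ once $C\|W\|<1$. This establishes (\ref{series}) for small $\epsilon$ and shows that the terms with $r\ge4$ sum to $O(\epsilon^4)$.

It remains to compute two loops. The Fourier components of $W$ of first order in $\epsilon$ are
\beq
W_{\bQ}=\epsilon\left[2M+\rmi(\sigma_1Q_2-\sigma_2Q_1)\right]+O(\epsilon^2),\qquad\bQ=\pm\bq_j .
\eeq
All others are $O(\epsilon^2)$. For $\omega\ne0$ the inverse propagators have imaginary parts of the same sign, so Feynman parameters may be used. The basic frequency integral is
\beq
\int\frac{\rmd\omega}{2\pi}\,\frac1{\Delta+c}=\frac{\Theta(\Delta-k_F^2)}{2\sqrt{M^2+\Delta}},\qquad c\equiv M^2+(\omega-\rmi\mu)^2,\label{omega}
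\eeq
with $\Theta$ the step function. The loop with two propagators and momentum transfer $q$ is
\beq
L_2=\frac1{4\pi}\int\frac{\rmd\omega}{2\pi}\int_0^1\frac{\rmd\alpha}{\alpha(1-\alpha)q^2+c}=0 ,
\eeq
since $q^2/4<k_F^2$. The term $r=2$ is thus $O(\epsilon^4)$. The loop with three propagators and transfers $\bq_1,\bq_2,\bq_3$ is
\beq
L_3=\frac1{4\pi}\int\frac{\rmd\omega}{2\pi}\int\frac{\rmd\alpha_1\rmd\alpha_2}{(\Delta+c)^2},\qquad\Delta=q^2(\alpha_1\alpha_2+\alpha_2\alpha_3+\alpha_3\alpha_1),\qquad\sum_j\alpha_j=1 .
\eeq
Regard the $\alpha_j$ as barycentric coordinates in an equilateral triangle of side $q$. Then $\Delta=q^2/3-\rho^2$, where $\rho$ is the distance from the center. Write the measure as $\nu(\Delta)\rmd\Delta$. The density $\nu$ vanishes at $\Delta=0$ and grows until $\Delta=q^2/4$, which is the inscribed circle. From there up to $\Delta=q^2/3$ it is constant and equal to $2\pi/(\sqrt3q^2)$. An integration by parts gives
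\beq
\int_0^{q^2/3}\frac{\nu\,\rmd\Delta}{(\Delta+c)^2}=-\frac{2\pi}{\sqrt3q^2}\,\frac1{q^2/3+c}+\int_0^{q^2/4}\frac{\nu'\,\rmd\Delta}{\Delta+c}.
\eeq
By (\ref{window}) and (\ref{omega}) only the first term survives the frequency integral, and\footnote{Fermion loops of the two-dimensional non-relativistic gas, and their vanishing at small momentum transfers, are known from \cite{loops}. The point here is that $L_2$ and $L_3$ switch on at different values of $q$.}
\beq
L_3=-\frac1{4q^2\sqrt{3M^2+q^2}} .
\eeq
There are 12 ordered triples of vectors $\pm\bq_j$ with zero sum. Since $\bq_i\cdot\bq_j=-q^2/2$ for $i\neq j$, each has the spinor trace $2M(8M^2+3q^2)\epsilon^3$ at leading order. Multiplying by $-\frac13\cdot12\,L_3$ gives (\ref{main}).

The consequences for $m>0$ are as follows. Take any density $0<n<m^2/2\pi$, with $M$ as in (\ref{can}). The function $U(M)+\mu n$ is strictly concave in $\mu$ near its maximum at $\mu=m$. As $f[\lambda_\epsilon]$ is concave too, for small $\epsilon$ the maximum in (\ref{phi}) lies in the interval where (\ref{main}) holds. Hence $\phi[\lambda_\epsilon]$ differs from its uniform value by the same cubic term, which is negative for $\epsilon<0$. {\it At $T=0$ the uniform saddle point fails to be a local minimum at every density $0<n<m^2/2\pi$.}

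Now fix a small $\epsilon<0$. Raising $T$ does not increase $\phi[\lambda_\epsilon]$. Every uniform state has $\phi\ge U(M_*)|_{\mu=m}+mn$, which tends to (\ref{can}) as $T\to0$. So at each such density the modulated state still wins at low enough $T>0$. Likewise $f[\lambda_\epsilon]<U(M_*)$ at $T=0$, $\mu=m$, and both sides are continuous. {\it There is a neighborhood of this point in the half-plane $T\ge0$ where neither a uniform nor a striped condensate minimizes the free-energy.} It covers the low-temperature end of the line $\mu_T=m$.

\subsection{Fermion bags}

For $\epsilon<0$ the field (\ref{tri}) is a triangular array of shallow wells. We now show that a single well can bind, which gives an explicit bound on the onset of matter. Set $m=1$ and $T=0$, and take
\beq
\lambda=1-\delta,\qquad\delta=\frac16\left(1+\frac{\bx^2}{36}\right)^{-4},\qquad u=\left(1+\frac{\bx^2}{36}\right)^{-2},
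\eeq
where $u$ will serve as a trial wave function. The integrals we need over the plane are beta functions:
\beq
\begin{gathered}
\int u^2=12\pi,\qquad\int|\nabla u|^2=\frac{4\pi}5,\qquad\int\delta\,u^2=\frac{6\pi}7,\qquad\int\delta\,|\nabla u|^2=\frac\pi{27},\\
\int\delta^2=\frac\pi7,\qquad\int\delta^3=\frac\pi{66},\qquad\int|\nabla\delta|^2=\frac{2\pi}{81}.
\end{gathered}\label{ints}
\eeq
Also $|\nabla\delta|\le\frac2{27}(\frac9{10})^5<\frac1{20}$, so that $\lambda^2-|\nabla\delta|>\frac{16}{25}$. To obtain a periodic field we cut off $\delta$ and $u$ smoothly at a large radius and place one copy in each cell of area $A$. This changes (\ref{ints}) arbitrarily little, and our final inequalities are strict. With $f_0$ the free-energy at $T=\mu=0$,
\beq
f[\lambda]=f_0[\lambda]-\Tr(\mu-|h|)_+ .\label{val}
\eeq

We first bound the cost of polarizing the vacuum. Choose $M=1$, where $U'=0$ and $U=-1/6\pi$. At $\mu=0$ we have $0<\cG\le1$, while $\|W\|<1$, so the series (\ref{series}) converges. The inequality $\Tr(BAB)^{r/2}\le\Tr(B^{r/2}A^{r/2}B^{r/2})$, valid for $A,B\ge0$ and $r\ge2$ \cite{Araki}, gives
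\beq
|\Tr(\cG W)^r|\le\Tr(\cG^r|W|^r)=\overline{\tr|W|^r}\intp\cG^r .
\eeq
The eigenvalues of the matrix $W$ are $-w\pm|\nabla\delta|$, with $w=1-\lambda^2$. The bound can be summed by comparison with a constant field. Put
\beq
v(w)=\frac{2(1-w)^{3/2}-2+3w}{6\pi}=2\sum_{r\ge2}\frac{w^r}r\int\frac{\rmd\omega}{2\pi}\intp\cG^r,\qquad v''(w)=\frac1{4\pi\sqrt{1-w}} .
\eeq
Then Taylor's theorem and $v(1-\lambda^2)=\delta^2/2\pi-\delta^3/3\pi$ give, for the energy per cell,
\begin{align}
E_{vac}\equiv A\left(f_0[\lambda]+\frac1{6\pi}\right)&\le\frac12\sum_\pm\int v\big(\big|w\pm|\nabla\delta|\big|\big)
\le\int\left[\frac{\delta^2}{2\pi}-\frac{\delta^3}{3\pi}+\frac{|\nabla\delta|^2}{8\pi\sqrt{\lambda^2-|\nabla\delta|}}\right]\nonumber\\
&\le\frac1{14}-\frac1{198}+\frac54\cdot\frac1{324}<0.0703 .\label{Evac}
\end{align}

Next we bound the valence level. Eliminating the lower spinor component, $h$ has the eigenvalue $E\geq0$ if the operator
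\beq
S(E)=(p_1-\rmi p_2)\frac1{E+\lambda}(p_1+\rmi p_2)+\lambda-E
\eeq
has a zero mode. Its lowest eigenvalue is continuous in $E$ and positive at $E=0$. The function $u$ is supported inside one cell, so it is admissible for every Bloch momentum. Using $(E+\lambda)^{-1}\le(1+E)^{-1}[1+\delta/(E+\frac56)]$ and (\ref{ints}),
\beq
\frac{\langle u|S(E)|u\rangle}{\langle u|u\rangle}\le\frac1{15(1+E)}+\frac1{324(1+E)(E+\frac56)}+1-E-\frac1{14}.
\eeq
At $E=0.9635$ the right side is less than $0.03396+0.00088+0.0365-0.0714<0$. Hence $h$ has a band inside $(0,0.9635)$. Exchanging the two spinor components gives another inside $(-0.9635,0)$. From (\ref{val}) and (\ref{Evac}),
\beq
A\left(f[\lambda]+\frac1{6\pi}\right)<0.0703-2(\mu-0.9635)=1.9973-2\mu .\label{bag}
\eeq
Restoring $m$, the well holds $2N$ fermions at a total energy below $1.998\,Nm$. In particular {\it no uniform state is the ground state for $0.999\,m\le\mu\le m$.} Such bags are the planar counterpart of the baryons of \cite{DHN}.

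The origin of the binding can be seen in the non-relativistic limit, although the proof above does not rely on it. For a wide, shallow well $w=m^2-\lambda^2$, the energy per flavor relative to $2m$ is approximately
\beq
\frac1m\left[\frac1{8\pi}\int w^2-|e_0(w)|\right],
\eeq
where $e_0(w)$ is the lowest eigenvalue of $p^2-w$. The coefficient $1/8\pi$ is exactly the semiclassical Lieb-Thirring constant for the sum of eigenvalues in two dimensions, and this is why the uniform potential is flat. It is known that a single bound state beats that constant \cite{LT,FGL}; our profile does so by a factor of at least $15/14$. Closely related are the two-dimensional droplets of \cite{HS} and the triangular potentials found numerically for the periodic Lieb-Thirring problem in \cite{FGL}.

\subsection{Extent of the non-uniform region}

Two parts of the uniform phase diagram follow directly from (\ref{split}) with $M=M_*$, where the term containing $U'$ is non-negative.

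{\bf 1)} Let $\cosh\beta\mu\le2$. With $\zeta=\beta\sqrt s$ we have $-\beta/(2F')=\zeta(\cosh\zeta+\cosh\beta\mu)/\sinh\zeta$. The ratios of the Taylor coefficients of numerator and denominator are $1+\cosh\beta\mu,\,3,\,5,\dots$. This sequence is non-decreasing, hence so is the quotient, and $F$ is convex. Every term of (\ref{R}) is then non-negative and $f[\lambda]\ge U(M_*)$.

{\bf 2)} Let $T=0$ and $\mu\le m/2$. The tangent to $F$ at any $y\ge m^2$ lies below both $-\sqrt x$ and $-m/2$ for $x\ge0$. It therefore lies below $F$, and again $f[\lambda]\ge U(M_*)$.

At large $\mu/T$ convexity is lost. We shall nevertheless show that for all $T$, $\mu$ and $m$
\beq
f[\lambda]\ \ge\ U(0)+\frac1{2\pi}\left(\frac{\mu_T}{50}-m\right)\overline{\lambda^2},\label{lower}
\eeq
with $\mu_T$ given by (\ref{muT}). It is enough to do so at $T=0$ and $\mu>0$. Indeed
\beq
F(s)=-\int_{-\infty}^\infty\frac{\beta\,\rmd\mu'}{4\cosh^2\frac\beta2(\mu'-\mu)}\,\max(\sqrt s,|\mu'|),
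\eeq
so $f$ is an average of zero temperature free-energies, and the average of $|\mu'|$ is $-F(0)=\mu_T$.

Let $|i\rangle$ be the eigenstates of the massless Hamiltonian $h_0$, with momenta $\bp_i$ and energies $e_i=s_ip_i$, $s_i=\pm1$. The perturbation $B=\sigma_3\lambda$ has
\beq
|B_{ij}|^2=|\lambda_\bq|^2\,\kappa_{ij},\qquad\kappa_{ij}=\tfrac12\left(1-s_is_j\,\hat\bp_i\cdot\hat\bp_j\right),\qquad\bq=\bp_j-\bp_i,
\eeq
and in particular $B_{ii}=0$. Define
\beq
X=\Theta(h-\mu)-\Theta(h_0-\mu),\qquad Y=\Theta(h+\mu)-\Theta(h_0+\mu).
\eeq
Since these are differences of projectors, $(e_i-\mu)X_{ii}=-|e_i-\mu|\sum_j|X_{ij}|^2$, and similarly for $Y$.\footnote{Identities of this kind underlie the positive density Lieb-Thirring inequality of \cite{FLLS}.} Moreover, if $|e_i|<\mu$ the vectors $X|i\rangle$ and $Y|i\rangle$ belong to the spectral subspaces $h\ge\mu$ and $h<-\mu$, so they are orthogonal. Put $t_i=(\mu-|e_i|)_+$ and use $2\max(|h|,\mu)=|h-\mu|+|h+\mu|$. We obtain the identity
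\begin{multline}
\langle i|\max(|h|,\mu)|i\rangle-\max(|e_i|,\mu)\\
=\sum_j{\rm Re}\Big[(X+Y)_{ij}B_{ji}-|e_i-\mu||X_{ij}|^2-|e_i+\mu||Y_{ij}|^2-2t_iX_{ij}Y_{ji}\Big].\label{id}
\end{multline}
The last term sums to zero, but it improves the next step. Sum over $i$ and symmetrize in $i$ and $j$, writing
\beq
a=|e_i-\mu|+|e_j-\mu|,\qquad b=|e_i+\mu|+|e_j+\mu|,\qquad t=t_i+t_j\le\min(a,b).
\eeq
Maximizing each summand over $X_{ij}$ and $Y_{ij}$ bounds it by
\beq
\frac{|B_{ij}|^2}2\,\frac{a+b-2t}{ab-t^2}\ \le\ \frac{|B_{ij}|^2}2\left(\frac1a+\frac1b-\frac t{ab}\right),\label{pair}
\eeq
where the inequality is equivalent to $t(a-t)(b-t)\ge0$.\footnote{The cutoff in (\ref{f}) restricts $i$ but not $j$, so the pairs with $p_i<\Lambda<p_j$ cannot be symmetrized. For $q\le\Lambda/2$ we maximize them as they stand. The result differs from (\ref{pair}) by $|B_{ij}|^2\,O((q+\mu)/\Lambda^2)$, on a set of momenta of area $O(\Lambda q)$. For $q>\Lambda/2$ we drop the quadratic terms, whose sum is non-positive, and use $\|X+Y\|\le2$. This gives $O(\Lambda^2)(\sum_{q>\Lambda/2}|\lambda_\bq|^2)^{1/2}$. Both errors vanish as $\Lambda\to\infty$ for smooth $\lambda$.}
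Reversing both signs $s_i,s_j$ exchanges $a$ and $b$. Since $\Lambda/2\pi$ is the integral of $1/p$ over the cutoff disc, (\ref{f}) gives
\beq
f[\lambda]-U(0)\ge\sum_\bq|\lambda_\bq|^2\left[g(q)+\gamma(q)-\frac m{2\pi}\right],\label{gg}
\eeq
where, with $\bp_i=\bp$, $\bp_j=\bp'=\bp+\bq$ and symmetric integration at infinity,
\beq
g(q)=\intp\Big[\frac1p-\sum_{s_i,s_j}\frac{\kappa_{ij}}a\Big],\qquad\gamma(q)=\intp\sum_{s_i,s_j}\frac{\kappa_{ij}\,t_i}{ab}.
\eeq
For $p<\mu$ we have $\sqrt{ab}\le(a+b)/2=\mu+\max(p',\mu)\le2\mu+q$. As $\sum\kappa_{ij}=2$,
\beq
\gamma(q)\ge\frac{\mu^3}{6\pi(2\mu+q)^2}.\label{gamma}
\eeq

The function $g$ can be computed exactly. With $z=\mu+\rmi\omega$, $D=p^2-z^2$ and $D'=p'^2-z^2$,
\beq
\sum_{s_i,s_j}\frac{\kappa_{ij}}a=\frac2\pi\int_0^\infty\!\rmd\omega\sum_{s_i,s_j}\kappa_{ij}\,{\rm Im}\frac1{e_i-z}\,{\rm Im}\frac1{e_j-z}
=\frac1\pi\int_0^\infty\!\rmd\omega\,{\rm Re}\left[\frac{q^2+4\omega^2}{D\,D'^{*}}-\frac{q^2}{DD'}\right].
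\eeq
In $g$ we may replace $1/p$ by $\frac12(1/p+1/p')$, and use $1/p=\frac1\pi\int_0^\infty4\omega^2(p^2+\omega^2)^{-2}\rmd\omega$. The combined integrand then falls as $(p^2+\omega^2)^{-2}$, so the momentum integral can be done first. For this we use
\beq
\intp\frac1{(p^2+m_1^2)(p'^2+m_2^2)}=\frac1\pi\int_0^1\frac{\rmd y}{q^2(1-y^2)+(m_1+m_2)^2-(m_1-m_2)^2y^2}.
\eeq
This is the standard two-dimensional bubble for positive masses, and both sides are analytic for ${\rm Re}\,m_{1,2}>0$. Taking $m_1=\omega-\rmi\mu$, $m_2=\omega\pm\rmi\mu$ and $\varrho^2=q^2(1-y^2)+4\mu^2y^2$, we find
\begin{align}
g(q)&=\frac1{\pi^2}\int_0^1\!\rmd y\int_0^\infty\!\rmd\omega\left[\frac{(4\mu^2-q^2)y^2}{4\omega^2+\varrho^2}+{\rm Re}\,\frac{q^2}{q^2(1-y^2)+4(\omega-\rmi\mu)^2}\right]\nonumber\\
&=\frac{4\mu^2-q^2}{4\pi}\int_0^1\frac{y^2\,\rmd y}\varrho+\Theta(q-2\mu)\,\frac q{4\pi}\arccos\frac{2\mu}q .
\end{align}
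For $q\le2\mu$ this is non-negative. For $q>2\mu$ put $\chi=\sqrt{q^2-4\mu^2}$. Then $\arccos(2\mu/q)=\int_0^1\chi\,\rmd y/\varrho$ and $\varrho\le q$, so
\beq
g(q)=\frac\chi{4\pi}\int_0^1\frac{q-\chi y^2}\varrho\,\rmd y\ \ge\ \frac\chi{6\pi}.\label{gbig}
\eeq
For $q\le2.05\,\mu$, Eq.(\ref{gamma}) gives $2\pi\gamma\ge\mu/(3\cdot4.05^2)>\mu/50$. For larger $q$, Eq.(\ref{gbig}) gives $2\pi g\ge0.15\,\mu$. Inserting these in (\ref{gg}) proves (\ref{lower}).

For $m\le0$, then, the symmetric state is the absolute minimum at every temperature and real chemical potential. In particular the critical theory at finite density is a uniform Fermi sea. For $m>0$, non-uniform condensates can be favored only in the bounded region
\beq
\cosh\beta\mu>2,\qquad\mu_T<50\,m .\label{region}
\eeq

\section{Imaginary chemical potential}

For $\mu=\rmi\theta$ and $T>0$ the action is real for time-dependent fields as well, so we let $\lambda$ depend on all three coordinates. The bar now includes the time average. In the block representation $\gamma_\nu={\rm diag}(\sigma_\nu,-\sigma_\nu)$, with $\sigma_0\equiv\sigma_3$, the determinant in (\ref{Ieff}) equals $\det{\cal D}^\dagger{\cal D}$, where
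\beq
{\cal D}=\sigma_\nu\partial_\nu+\rmi\theta\sigma_0+\lambda,\qquad
{\cal D}^\dagger{\cal D}=-(\partial_0+\rmi\theta)^2+p^2+\lambda^2-\sigma_\nu(\partial_\nu\lambda).
\eeq
Choose $M^2=\overline{\lambda^2}$. In a plane wave $|l,\bp,s\rangle$ of frequency $\omega_l$ and spin $s$, the expectation value of ${\cal D}^\dagger{\cal D}$ is $(\omega_l+\theta)^2+p^2+M^2$, because the gradient averages to zero. Evaluating the trace in this basis, as in (\ref{f}), the coupling term cancels in the difference
\beq
f[\lambda]-U(M)=T\sum_{l,s}\intp\Big[\ln\langle l,\bp,s|{\cal D}^\dagger{\cal D}|l,\bp,s\rangle-\langle l,\bp,s|\ln{\cal D}^\dagger{\cal D}|l,\bp,s\rangle\Big].
\eeq
Each term is non-negative by Jensen's inequality.\footnote{Determinant inequalities of this type are familiar from the proof that the BCS saddle point is a global minimum \cite{Lehmann}.} Equality requires the plane waves to be eigenvectors. This means $\lambda^2-M^2-\sigma_\nu\partial_\nu\lambda=0$, i.e.\ a constant field. Therefore, for every $\theta$ and $m$,
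\beq
f[\lambda]\ge U(M_*),\qquad\mbox{with equality only for }\lambda=\pm M_* .\label{imag}
\eeq

The phase structure found in \cite{CPSV} at imaginary chemical potential is thus the exact large-$N$ one. By (\ref{gap}), chiral symmetry is broken precisely when $2+2\cos\beta\theta<e^{\beta m}$. For $m=0$ these are the windows $2\pi/3<\beta\theta<4\pi/3$ modulo $2\pi$. No modulation in space or in Euclidean time enlarges a window or lowers the free-energy inside it. At the edges the minimum is $U=2\zeta(3)T^3/3\pi$, and adding the Legendre term $-\theta\,\partial_\theta U$ reproduces the Clausen function values of \cite{CPSV}. At the center the minimum is $8\zeta(3)T^3/5\pi$.

\section{Summary and Discussion}

We have examined the translation invariant saddle points on which the thermodynamics of the 2+1 dimensional Gross-Neveu model has been based. In Sec.4 we showed that for $m>0$ they do not describe cold matter in the broken phase. A triangular modulation lowers the energy by the amount (\ref{main}) at every density $0<n<m^2/2\pi$. The non-uniform region extends to $T>0$, and the chemical potential at which the vacuum ceases to be the ground state lies between $m/2$ and $0.999\,m$. Stripes never win, and the region is contained in (\ref{region}). For $m\le0$ it is empty. In Sec.5 we showed that the uniform solution is exact for imaginary chemical potential.

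It follows that analytic continuation from imaginary $\mu$ returns the uniform free-energy and misses the non-uniform phase. So does any analysis of the two-point function. The negative conclusions of \cite{BKWW,PW,Pannullo} are correct as statements about second order stability, but they do not determine the ground state. It would be worthwhile to repeat the stability analysis of the other planar four-fermion models of \cite{PW} at third order.

Several questions remain open. We have proved that the minimum is neither uniform nor striped, but we have not found it. A triangular crystal of bags is the natural candidate, since (\ref{window}) includes the wave number $q^2=2\pi k_F^2/\sqrt3$ at which there are $2N$ fermions per cell. We have not located the phase boundary, and the constants $0.999$, $1/2$ and $50$ are not optimal. Our lower bounds at real $\mu$ concern static fields, as is customary in this problem. Finally, we have not addressed $1/N$ corrections, which are expected to replace true positional order at $T>0$ by algebraic order. A numerical minimization started from (\ref{tri}), at very low temperature and $\mu$ close to $m$, could determine the size and structure of the new phase.

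\end{document}
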